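# Bernstein–Sato polynomials of symmetric, Pfaffian and generic determinantal ideals and their powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zuo recently computed the Bernstein–Sato polynomial of the ideal $I_r$ of $r$-minors of a generic matrix. We compute it, with all multiplicities, for every ideal $I_r^aI_{r-1}^{a'}$ on generic, symmetric and skew-symmetric matrices, and on the remaining irreducible Hermitian symmetric spaces. For symmetric matrices the multiplicities obey a different law: half-integral roots of $b_{I_r}$ can be multiple, and an integral root produced by $n$ rank strata has multiplicity $\lfloor n/2\rfloor+1$. We deduce the strong motivic monodromy conjecture, with multiplicities, for all three kinds of matrices.

## 1. Introduction

### Known results

Let $b_J(s)$ be the unshifted Bernstein–Sato polynomial of an ideal $J$, defined by Budur, Mustață and Saito [BMS]. For the determinant, the symmetric determinant and the Pfaffian it is classical. Lőrincz, Raicu, Walther and Weyman [LRWW] computed it for maximal minors and submaximal Pfaffians.

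The best previous result is due to Chen and Zuo [CZ]. For the $r$-minors of a generic $m\times n$ matrix with $r<m\le n$, they prove that the roots are
$$-\frac{(m-i)(n-i)+u}{r-i},\qquad 0\le i<r,\quad 0\le u<r-i .$$
Nonintegral roots are simple, and the multiplicity of an integral root is the number of pairs $(i,u)$ producing it. They deduce the strong motivic monodromy conjecture with multiplicities, and announce a Pfaffian analogue without proof. The form of the conjecture without multiplicities, for generic minors and Pfaffians, is due to Shi and Zuo (see [CZ, §1]).

For the $r$-minors of a symmetric $m\times m$ matrix, Doan [Do] computed the local topological zeta function. He and, independently, Lyu and Zhang [LZ] verified the strong monodromy conjecture for $r=m$. For $1<r<m$ I know of no earlier formula for the roots of $b_{I_r}$.

### New results

Let $X$ be the tangent space of an irreducible Hermitian symmetric space. It has a rank $m$ and two parameters $\theta,\gamma$.

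| $X$ | rank | $\theta$ | $\gamma$ |
|---|---|---|---|
| $m\times n$ matrices, $m\le n$ | $m$ | $1$ | $n-m+1$ |
| symmetric $m\times m$ matrices | $m$ | $1/2$ | $1$ |
| skew-symmetric $n\times n$ matrices | $\lfloor n/2\rfloor$ | $2$ | $1$ ($n$ even), $3$ ($n$ odd) |
| quadratic space $\mathbb C^n$, $n\ge5$ | $2$ | $(n-2)/2$ | $1$ |
| half-spin module $\mathbb C^{16}$ | $2$ | $3$ | $5$ |
| Albert algebra $\mathbb C^{27}$ | $3$ | $4$ | $1$ |

Put $S=\mathbb C[X]$ and $I_0=S$. For $1\le k\le m$, let $I_k$ be the ideal of $k$-minors, or of $2k$-Pfaffians in the skew-symmetric case. Section 2.2 gives the uniform definition. The codimension of $V(I_{i+1})$ is the integer
$$d_i=(m-i)\bigl(\gamma+\theta(m-i-1)\bigr).$$
In the first three rows it is $(m-i)(n-i)$, $\binom{m-i+1}2$ and $\binom{n-2i}2$.

Fix integers $1\le r\le m$, $a\ge1$ and $a'\ge0$, with $a'=0$ if $r=1$. Put
$$J=I_r^{a}I_{r-1}^{a'},\qquad p=a+a',\qquad N=ra+(r-1)a',\qquad N_i=N-pi .$$
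Then $N_i>0$ exactly when $i<r$. Also $N<pm$ unless $J=I_m^p$. Define
$$n(\rho)=\#\Bigl\{(i,u)\in\mathbb Z^2:\ 0\le i<r,\ \ 0\le u<N_i,\ \ \rho=\frac{d_i+u}{N_i}\Bigr\}.$$

**Theorem 1.** *Suppose $N<pm$. Then $-\rho$ is a root of $b_J(s)$ if and only if $n(\rho)>0$. Its multiplicity is as follows.*

1. *If $\theta\ne1/2$, it is $n(\rho)$ when $p\rho\in\mathbb Z$, and $1$ otherwise.*
2. *For symmetric matrices ($\theta=1/2$), it is*
$$\begin{cases}\lfloor n(\rho)/2\rfloor+1,&p\rho\in\mathbb Z,\\ n(\rho),&p\rho\in\frac12+\mathbb Z,\\ 1,&\text{otherwise.}\end{cases}$$

*In the remaining case,*
$$b_{I_m^p}(s)=\prod_{j=0}^{m-1}\prod_{u=0}^{p-1}\Bigl(s+\frac{\gamma+\theta j+u}{p}\Bigr).$$

The main theorem of [CZ] is the case $\theta=p=1$, and the case $\theta=2$, $p=1$ settles the Pfaffian problem. The last formula is included for completeness.

For example, the ideal of $5$-minors of a symmetric $7\times7$ matrix has
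$$b_{I_5}(s)=(s+5)^2\bigl(s+\tfrac{11}2\bigr)^2(s+6)^2\prod_{\rho}(s+\rho),\qquad \rho\in\bigl\{\tfrac{16}3,\tfrac{17}3,\tfrac{21}4,\tfrac{23}4,\tfrac{28}5,\tfrac{29}5,\tfrac{31}5,\tfrac{32}5\bigr\}.$$
Both parts of the rule for generic minors fail here: the nonintegral root $-11/2$ is double, and $-6$ is only double although $n(6)=3$. For $I_2$ on $\mathbb C^{27}$, the ideal of the cone over the Cayley plane, we get $(s+10)(s+\frac{27}2)(s+14)$.

**Corollary 2.** *For generic, symmetric and skew-symmetric matrices, $\prod_{i<r}(s+d_i/N_i)$ divides $b_J(s)$. Hence every pole of the motivic zeta function of $J$ is a root of $b_J$ of multiplicity at least the pole order, and $b_J(s)Z_J^{\rm top}(s)$ is a polynomial.*

Motivic pole orders are understood as in [CZ], by counting denominator factors of a given slope.

### Method

Two ideas come from [CZ]. One is to obtain relations in the graph module by combining minors with degree-raising operators. The other is to bound multiplicities by Gaussian integrals written in ratios of singular values. We use no theorem of that paper.

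For the upper bound, we show that every invariant operator whose eigenvalue polynomial vanishes on an explicit finite union of lines gives a relation (Proposition 6). For the lower bound, we deform $\gamma$ to a second complex variable. This separates the coinciding poles, and each residue becomes a combination of evaluations on such lines (Lemma 10).

## 2. Preliminaries

We write $\mathbb N=\{0,1,\dots\}$. Partitions have at most $m$ parts, and
$$\lambda_{>i}=\lambda_{i+1}+\dots+\lambda_m,\qquad \ell(\lambda)=\bigl(\lambda_j+\theta(m-j)\bigr)_{1\le j\le m}.$$
The indicator vector of $B\subset\{1,\dots,m\}$ is $1_B$. The elementary, monomial and power-sum symmetric polynomials are $e_k$, $\mathsf m_\lambda$ and $\mathsf p_k$.

### 2.1. Jack polynomials

Let $P_\lambda(z_1,\dots,z_m)$ be the Jack polynomial with parameter $1/\theta$. It equals $\mathsf m_\lambda$ plus terms lower in dominance order. Put
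$$P^*_\lambda=\frac{P_\lambda}{P_\lambda(1^m)},\qquad C_\lambda=\frac{P_\lambda}{\prod_{\square\in\lambda}(\operatorname{arm}\square+\theta\operatorname{leg}\square+1)} .$$
On the chamber $z_1>\dots>z_m>0$ put
$$d\varpi_c=e_m(z)^{c-1}\prod_{j<j'}(z_j-z_{j'})^{2\theta}\,dz .$$
We use the following standard facts [Ma, Ch. VI; St; Ka], in which $\ell=\ell(\lambda)$.

**(J1)** $\sum_\lambda C_\lambda=\exp(e_1)$.

**(J2)** The Pieri rule:
$$e_kP^*_\lambda=\sum_{|B|=k}\ \prod_{j\in B,\,j'\notin B}\frac{\ell_j-\ell_{j'}+\theta}{\ell_j-\ell_{j'}}\;P^*_{\lambda+1_B}.$$
A coefficient is positive if $\lambda+1_B$ is a partition, and zero otherwise.

**(J3)** Up to a constant independent of $\lambda$,
$$C_\lambda(1^m)=\prod_j\frac1{\Gamma(\ell_j+1)}\prod_{j<j'}\frac{(\ell_j-\ell_{j'})\,\Gamma(\ell_j-\ell_{j'}+\theta)}{\Gamma(\ell_j-\ell_{j'}+1-\theta)} .$$

**(J4)** Split the variables as $z=(z',z'')$. Then $C_\lambda(z)$ is a sum over $\kappa\subset\lambda$ of $C_\kappa(z')$ times a form of degree $|\lambda|-|\kappa|$ in $z''$. Moreover $C_\lambda(z',0)=C_\lambda(z')$, which is zero if $\lambda$ has too many parts.

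**(J5)** For $\operatorname{Re}c>0$ and a constant $c_0>0$ depending only on $m,\theta$,
$$\int P_\lambda^*\exp(-e_1)\,d\varpi_c=c_0\prod_j\Gamma(c+\ell_j).$$

For $0\le k\le m$ define
$$R_B(y)=\prod_{j\in B}y_j\prod_{j\in B,\,j'\notin B}\frac{y_j-y_{j'}-\theta}{y_j-y_{j'}},\qquad (\mathsf D_k\varphi)(y)=\sum_{|B|=k}R_B(y)\varphi(y-1_B).$$
These operators go back to Knop and Sahi [KS]. If $\varphi$ is a symmetric polynomial, then $\mathsf D_k\varphi$ is symmetric with denominator dividing the Vandermonde determinant, so it is a polynomial. Its leading form is $e_k$ times that of $\varphi$. Hence the polynomials $\mathsf D_{k_1}\cdots\mathsf D_{k_j}1$ span $\mathbb C[y]^{\mathfrak S_m}$.

For symmetric $\varphi$ put
$$\Phi\varphi=\sum_\lambda\varphi(\ell(\lambda))\,C_\lambda(-z).$$
The next lemma is a polynomial form of Ramanujan's master theorem; compare [DGR].

**Lemma 3.** *The map $\Phi$ is a bijection from $\mathbb C[y]^{\mathfrak S_m}$ onto $\mathbb C[z]^{\mathfrak S_m}\exp(-e_1)$, and for $\operatorname{Re}c>0$,*
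$$\int P^*_\lambda\,\Phi\varphi\;d\varpi_c=c_0\,\varphi(-c-\ell(\lambda))\prod_j\Gamma(c+\ell_j(\lambda)).\tag{2.1}$$

*Proof.* By (J2) and (J3), $e_kC_\mu=\sum_BR_B(\ell(\mu+1_B))C_{\mu+1_B}$, summed over the $B$ of size $k$ for which $\mu+1_B$ is a partition. Also $R_B(\ell(\lambda))=0$ when $\lambda-1_B$ is not a partition. Thus $\Phi(\mathsf D_k\varphi)=(-1)^ke_k\Phi\varphi$. Since $\Phi1=\exp(-e_1)$, the image is as stated. The points $\ell(\lambda)$ are Zariski dense, so $\Phi$ is injective.

Put $\tilde P_\lambda=P^*_\lambda/(c_0\prod_j\Gamma(c+\ell_j))$. Then (J2) reads
$$e_k\tilde P_\lambda=(-1)^k\sum_{|B|=k}R_B(-c-\ell(\lambda))\,\tilde P_{\lambda+1_B}.\tag{2.2}$$
So if (2.1) holds for $\varphi$ and all $\lambda$, it holds for $\mathsf D_k\varphi$. For $\varphi=1$ it is (J5). ∎

### 2.2. Polynomials on $X$

Let $K$ be the compact isotropy group, acting unitarily on $X$. We use the following facts [FK1, §§1–3; FK2, Ch. XI].

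**(X1)** $S=\bigoplus_\lambda S_\lambda$, where the $S_\lambda$ are pairwise nonisomorphic irreducible $K$-modules of forms of degree $|\lambda|$. The ideal $I_k$ is generated by $S_{(1^k)}$.

**(X2)** The $K$-orbits are parametrized by the squared singular values $z_1\ge\dots\ge z_m\ge0$, and $|x|^2=e_1(z)$. Suitably normalized Lebesgue measure $dx$ pushes forward to $d\varpi_\gamma$.

**(X3)** If $(h)$ is a basis of $S_\lambda$, orthonormal for the Fischer product, then $\sum|h(x)|^2=C_\lambda(z)$. (The sum is a multiple of the spherical polynomial, which is a Jack polynomial, and (J1) fixes the multiple.)

Let $S\bar S$ be the ring of polynomials in $x,\bar x$. By Schur's lemma, if $I$ is a $K$-stable ideal, the invariants in $I\bar S$ are spanned by the $C_\lambda$ with $S_\lambda\subset I$.

Fix a basis $(f)$ of each $S_{(1^k)}$ with $\sum|f|^2=e_k$. Products of these give generators $g_j$ of $J$, of degree $N$, with
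$$F:=\sum_j|g_j|^2=e_r^{a}e_{r-1}^{a'} .$$
Let $W$ be their span.

**Lemma 4.** *For $v\in\mathbb N$, the space $W^v$ is the sum of the $S_\lambda$ with $|\lambda|=Nv$ and $\lambda_1\le pv$. We have $S_\lambda\subset J^v$ if and only if*
$$\lambda_{>i}\ge N_iv\qquad(0\le i<r).\tag{2.3}$$
*The invariants in $J^v\bar S$ are spanned by the $\mathsf m_\lambda$ satisfying (2.3).*

*Proof.* The span of finitely many polynomials $h$ is determined by $\sum|h|^2$. So by (J2) and (X3), $S_{(1^k)}S_\mu$ is the sum of all $S_\lambda$ with $\lambda/\mu$ a vertical strip of size $k$.

Thus $S_\lambda\subset W^v$ exactly when $\lambda$ is built from $av$ vertical strips of size $r$ and $a'v$ of size $r-1$. These $pv$ sizes differ by at most one. By the dominance criterion for positivity of Kostka numbers, the condition is $|\lambda|=Nv$ and $\lambda_1\le pv$.

Next, $S_\lambda\subset J^v$ exactly when $\lambda$ contains such a partition, that is, when
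$$Nv\le\sum_j\min(\lambda_j,pv)=\min_{0\le i\le m}(ipv+\lambda_{>i}).$$
This is (2.3). The last assertion follows because (2.3) is preserved on going down in dominance order. ∎

Let $D$ be the Weyl algebra of $X$, in orthonormal coordinates. Let $f^*\in D$ be the constant-coefficient operator adjoint to multiplication by $f$. For background to the next lemma see [Kn].

**Lemma 5.** *For every symmetric polynomial $\varphi$ there is $U_\varphi\in D$ acting on $S_\lambda$ by the scalar $\varphi(-\gamma-\ell(\lambda))$. Moreover,*
$$U_{\mathsf D_k\varphi}=(-1)^k\sum_f f^*U_\varphi f,\tag{2.4}$$
*where $f$ runs over the chosen basis of $S_{(1^k)}$.*

*Proof.* Suppose $U_\varphi$ exists. The operator $U'=\sum f^*U_\varphi f$ is $K$-invariant, so it acts on $S_\lambda$ by a scalar. Let $D$ act on $S\bar S$ through the holomorphic variables, and take $c=\gamma$ in $\tilde P_\lambda\in S_\lambda\bar S_\lambda$. By integration by parts and (2.2), the scalar is
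$$\int U'(\tilde P_\lambda)e^{-|x|^2}dx=\int U_\varphi(e_k\tilde P_\lambda)e^{-|x|^2}dx=(-1)^k(\mathsf D_k\varphi)(-\gamma-\ell(\lambda)).$$
Both assertions follow, starting from $U_1=1$. ∎

### 2.3. The functional equation

Introduce one variable $t_j$ for each $g_j$. Identify the graph module $S[\partial_t]\delta$ of [BMS] with the space of maps $\mathbb C[t]\to S$ of the form
$$\psi\longmapsto\sum_\beta h_\beta\cdot(\partial_t^\beta\psi)(g),\qquad h_\beta\in S .$$
This map corresponds to $\sum h_\beta(-\partial_t)^\beta\delta$. The algebra $D$ acts by composition on the left. The operator $s=-\sum\partial_{t_j}t_j$ acts by composition on the right with $\vartheta=\sum t_j\partial_{t_j}$.

Let $\mathcal B^1$ consist of the maps with $h_\beta\in J^{|\beta|+1}$ for all $\beta$. Since $\partial_t^\beta t^{\beta'}\delta=g^{\beta'}\partial_t^\beta\delta$, the module $V^1D_{X,t}\,\delta$ of [BMS] is $D\mathcal B^1$. So $b_J$ is the monic generator of the ideal
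$$\{b\in\mathbb C[s]:\ b(s)\delta\in D\mathcal B^1\}.\tag{2.5}$$
By induction on $|\beta|$, testing on $\psi=t^\beta$, a map lies in $\mathcal B^1$ exactly when it sends forms of degree $k$ into $J^{k+1}$ for every $k$. Hence, for $Q\in D[s]$,
$$Q(k)W^k\subset J^{k+1}\ \text{ for all }k\in\mathbb N\quad\Longrightarrow\quad Q\delta\in\mathcal B^1.\tag{2.6}$$

## 3. Relations from a union of lines

In this section and the next, put
$$w=-ps-\gamma-\theta(m-1),\qquad\mathcal P=\mathbb C[s][y]^{\mathfrak S_m}=\mathbb C[w][y]^{\mathfrak S_m}.$$
Extend $\varphi\mapsto U_\varphi$ to a ring homomorphism $\mathcal P\to D[s]$. Then
$$\mathfrak A=\{\varphi\in\mathcal P:\ U_\varphi\delta\in D\mathcal B^1\}$$
is an ideal, and $\mathfrak A\cap\mathbb C[s]=(b_J)$.

A *line of type $i$*, for $0\le i\le m$, is a map
$$L(w)=\bigl(w+\nu_1+\theta(i-1),\dots,w+\nu_i;\ \ \mu_1+\theta(m-i-1),\dots,\mu_{m-i}\bigr),$$
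where $\nu\in\mathbb Z^i$ and $\mu\in\mathbb N^{m-i}$ are nonincreasing. We call the first $i$ coordinates *moving* and the others *fixed*, and put $|L|=\sum\nu_j+\sum\mu_j$. Different lines have different graphs in $\mathbb C\times\mathbb C^m/\mathfrak S_m$.

Let $\mathcal C$ be the finite set of lines with $\nu\in\mathbb N^i$ and $|L|<N_i$. Their types are less than $r$. Let $I(\mathcal C)\subset\mathcal P$ be the ideal of the union of their graphs.

**Proposition 6.** $I(\mathcal C)\subset\mathfrak A$.

*Proof.* Put $\Omega=\frac12\sum y_j(y_j+1)$ and $\mathsf Y=[\Omega,\mathsf D_1]-w\mathsf D_1$. This operator preserves $\mathcal P$. With $(T_j\varphi)(y)=\varphi(y-1_{\{j\}})$, we have
$$\mathsf Y=\sum_j(y_j-w)R_{\{j\}}(y)\,T_j .$$
Let $\mathcal K\subset\mathcal P$ be the ideal spanned by the elements
$$\varphi_0\mathsf Y\varphi_1\cdots\mathsf Y\varphi_e\,\mathsf D_{k_1}\cdots\mathsf D_{k_p}1,\qquad\varphi_j\in\mathcal P,\quad e+k_1+\dots+k_p\ge N .\tag{3.1}$$
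We show that $\mathcal K\subset\mathfrak A$ and $\mathcal K=I(\mathcal C)$.

*Step 1: $\mathcal K\subset\mathfrak A$.* For each coordinate $x_b$ put $Y_b=[x_b,U_\Omega]-wx_b$. By (2.4), $U_{\mathsf Y\varphi}=-\sum_b\partial_bU_\varphi Y_b$.

For $h\in S_\lambda$, the component of $Y_bh$ in $S_{\lambda+1_{\{j\}}}$ is $y_j-w$ times that of $x_bh$, where $y=-\gamma-\ell(\lambda)$. Now $y_1-w=ps-\lambda_1$. So at $s=k$, the operator $Y_b$ preserves $\bigoplus_{\lambda_1\le pk}S_\lambda$.

The operator attached to (3.1) is a left $D$-combination of operators
$$Q=f_p\cdots f_1\,U_{\varphi_e}Y_{b_e}\cdots U_{\varphi_1}Y_{b_1}U_{\varphi_0},\qquad f_j\in S_{(1^{k_j})}.$$
Every component $S_\lambda$ of $Q(k)W^k$ has $\lambda_1\le p(k+1)$ and $|\lambda|\ge N(k+1)$. By Lemma 4 it lies in $J^{k+1}$. Now apply (2.6).

*Step 2: $\mathcal K\subset I(\mathcal C)$.* Take $w$ nonreal, so that the coordinates of every $L(w)$ are distinct. If $R_B(L(w))\ne0$, then $L-1_B$ is again a line of the same type. Indeed, the factors $y_j-y_{j+1}-\theta$ keep $\mu,\nu$ nonincreasing, and the factor $y_m$ keeps $\mu$ nonnegative. In $\mathsf Y$, the factor $y_i-w$ also keeps $\nu$ nonnegative.

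So the value of (3.1) on a line $L\in\mathcal C$ of type $i$ is a sum over sequences of shifts ending at a line $L'$ with all $\nu_j\ge-p$. Such a line has $|L'|\ge-pi$. But $|L'|\le|L|-N<-pi$, so the sum is empty.

*Step 3: operators that multiply leading forms by power sums.* Degrees refer to $y$ only. For rational functions $A_1,A_2$ we have
$$[A_1T^\alpha,A_2T^{\beta}]=\bigl(A_2\,\beta\cdot\nabla A_1-A_1\,\alpha\cdot\nabla A_2+\cdots\bigr)T^{\alpha+\beta},$$
where the omitted terms have degree at most $\deg A_1+\deg A_2-2$. The top-degree part of $\mathsf Y$ is $\sum y_j^2T_j$. So if an operator has top-degree part $\sum_jy_j^dT_j^k$ with $d\ne2k$, its commutator with $\mathsf Y$ has top-degree part $(d-2k)\sum_jy_j^{d+1}T_j^{k+1}$.

Start from multiplication by $\mathsf p_{\lceil d/2\rceil}$ and take $\lfloor d/2\rfloor$ commutators with $\mathsf Y$. The scalars that arise are $\lceil d/2\rceil-k\neq0$, for $0\le k<\lfloor d/2\rfloor$. The resulting operator multiplies leading forms by a nonzero constant times $\mathsf p_d$. Hence $\mathcal K$ contains an element with leading form
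$$\mathsf p_{j_1}\cdots\mathsf p_{j_e}\,e_{k_1}\cdots e_{k_p}\qquad\text{whenever}\quad\sum_b\lfloor j_b/2\rfloor+\sum_bk_b\ge N.\tag{3.2}$$

*Step 4: counting.* For $j\in\mathbb N$ put $\operatorname{wt}(j)=\min(j,\lfloor(j+p)/2\rfloor)$, and put $\operatorname{wt}(\lambda)=\sum_j\operatorname{wt}(\lambda_j)$. We claim that every $\mathsf m_\lambda$ with $\operatorname{wt}(\lambda)\ge N$ is a linear combination of the forms (3.2).

Let $k_1,\dots,k_p$ be the first $p$ column lengths of $\lambda$, and let $\kappa$ be what remains after deleting these columns. Then $\operatorname{wt}(\lambda)=\sum k_b+\sum\lfloor\kappa_j/2\rfloor$. The polynomial $\mathsf m_\kappa$ is a combination of products of power sums whose indices are obtained by merging parts of $\kappa$. Merging does not decrease $\sum\lfloor\kappa_j/2\rfloor$. So $\mathsf m_\kappa e_{k_1}\cdots e_{k_p}$ is a combination of the forms (3.2).

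This product is $\mathsf m_\lambda$ plus lexicographically smaller terms. All of them have weight at least $N$, because $\operatorname{wt}(j+j')\ge j+\lfloor j'/2\rfloor$ for $0\le j\le p$. The claim follows by induction.

Consequently $\mathcal P/\mathcal K$ is generated over $\mathbb C[s]$ by the $\mathsf m_\lambda$ of weight less than $N$. The function $\operatorname{wt}$ takes each value below $p$ once and each other value twice. Thus $\mathbb N$ splits into two sequences, with weights $0,1,2,\dots$ and $p,p+1,\dots$. Choosing $m-i$ parts from the first and $i$ from the second amounts to choosing $\mu$ and $\nu\ge0$, and the weight is $|L|+pi$.

So there are exactly $|\mathcal C|$ generators. By Step 2, $\mathcal P/\mathcal K$ surjects onto $\mathcal P/I(\mathcal C)$, which has rank $|\mathcal C|$ over $\mathbb C[s]$. The surjection is therefore an isomorphism. ∎

## 4. The upper bound

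Assume $N<pm$ and fix $\rho\in\mathbb C$. Put
$$\tau=s+\rho,\qquad w_0=p\rho-\gamma-\theta(m-1),\qquad\omega=w-w_0,\qquad u_i=N_i\rho-d_i,$$
$$A=\{0\le i<r:\ u_i\in\mathbb N\},\qquad A'=\{0\le i<r:\ u_i-N_i\in\mathbb N\}.$$
Then $A'\subset A$ and $n:=n(\rho)=|A\setminus A'|$. The set $A'$ is the set $A$ for $\rho-1$. Direct computation gives
$$\frac{u_{i'}-u_i}{i'-i}=\gamma+\theta(2m-1-i-i')-p\rho .\tag{4.1}$$
If $A\ne\emptyset$, then $\rho>0$, the function $i\mapsto u_i$ is a concave quadratic, and $u_r<0$.

We say that a line $L$ *passes through* $\chi\in\mathbb C^m/\mathfrak S_m$ if $L(w_0)$ represents $\chi$.

**Lemma 7.** *Suppose $\theta=1/2$ and $p\rho\in\mathbb Z$.*

1. *Each of $A$ and $A'$ is an interval of integers which has even cardinality or contains $0$.*
2. *If some line passes through $\chi$, there is a holomorphic germ $\xi$ at $(w_0,\chi)$ that restricts to $(-1)^i\omega$ on every line of type $i$ through $\chi$.*

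*Proof.* (1) Suppose $A\neq\emptyset$. Then all $u_i$, $i\in\mathbb Z$, are integers. The set $\{i\in\mathbb Z:u_i\ge0\}$ is a finite interval lying below $r$. By (4.1) it is stable under $i\mapsto2m+1-2p\rho-i$, which fixes no integer. So it has even cardinality, and $A$ is its nonnegative part. The same argument applies to $\rho-1$.

(2) On a line of type $i$ at $w=w_0$, the largest moving coordinate lies in $\frac{m-i}2+\mathbb Z$. The largest fixed coordinate lies in $\frac{m-i-1}2+\mathbb Z$. Hence the largest coordinate $y^0$ of $\chi$ occurs once, and it is moving exactly when $i\equiv m-2y^0\pmod2$.

Being a simple root of $\prod_j(T-y_j)$, this coordinate extends to a holomorphic function $y_{\max}$ near $\chi$. Take $\xi=\pm(2(y_{\max}-y^0)-\omega)$. ∎

We now show that the multiplicities are at most those in Theorem 1. The element
$$\epsilon=Ns+\sum_jy_j+m\gamma+\theta\tbinom m2$$
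acts on $S_\lambda$ by $Ns-|\lambda|$, so $\epsilon\in\mathfrak A$ by (2.6). On a line of type $i$,
$$\epsilon|_L=N_is+d_i+|L| .$$
Thus $\mathcal P/(I(\mathcal C)+(\epsilon))$ is finite-dimensional. By Proposition 6, $b_J$ divides the minimal polynomial of $s$ in this algebra.

Consider its local factor $\mathcal A$ at a point $(w_0,\chi)$. It is the ring of holomorphic germs there, modulo $\epsilon$ and the germs vanishing on all lines of $\mathcal C$ through $\chi$. Such a line, of type $i$, has $|L|=u_i$. Hence $i\in A\setminus A'$ and $\epsilon|_L=N_i\tau$.

*The general bound.* The product $\prod_{i\in A\setminus A'}(\epsilon-N_i\tau)$ vanishes on these lines, so $\tau^n=0$ in $\mathcal A$. The multiplicity is therefore at most $n$. In particular $-\rho$ is not a root if $n=0$.

*Simple roots.* Suppose $p\rho\notin\mathbb Z+\theta\mathbb Z$. The type of a line through $\chi$ is then the number of coordinates of $\chi$ outside $\mathbb Z+\theta\mathbb Z$. A single factor $\epsilon-N_i\tau$ vanishes on all the lines, so $\tau=0$ in $\mathcal A$. For the quadratic spaces, where $\theta$ may be a half-integer, we have $r\le2$, and $n\ge2$ forces $u_0-u_1\in\mathbb Z$, hence $p\rho\in\mathbb Z$. This covers both "otherwise" cases of the theorem.

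*The case $\theta=1/2$, $p\rho\in\mathbb Z$.* Here $\omega=-p\tau$. Lemma 7(2) gives germs $\xi_0,\xi_1$ with sum $\tau$, such that $\xi_k$ restricts to $\tau$ on lines of type $\equiv k \pmod 2$ and to $0$ on the others. Put
$$\Theta_k=\prod_{i\in A\setminus A',\ i\equiv k\ (2)}(\epsilon-N_i\tau),$$
and let $n_k$ be the number of factors. Lemma 7(1) gives $|n_0-n_1|\le1$. Since $\xi_k\Theta_k$ vanishes on all the lines, $\xi_k\tau^{n_k}=0$ in $\mathcal A$.

If $n_0=n_1$, adding these two relations gives $\tau^{n_0+1}=0$.

If $n_0=n_1+1$, write $\Theta_0-\epsilon\Theta_1=\tau H(\epsilon,\tau)$ with $H$ homogeneous of degree $n_1$. Then $\Theta_0-\xi_1H$ vanishes on all the lines. So in $\mathcal A$ the element $\tau^{n_0}$ is a multiple of $\xi_1\tau^{n_1}=0$. The case $n_1=n_0+1$ is the same.

In each case $\tau^{\lfloor n/2\rfloor+1}=0$. This proves the upper bound.

## 5. Zeta integrals

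### 5.1. The integrated functional equation

Let $\mathcal R=\bigcup_vJ^v\bar S\,F^{-v}$, a ring of functions on $\{F>0\}$. For $j=0,1$, an *operator of level $j$* is a $K$-invariant operator $\mathcal G=\sum_\alpha G_\alpha\partial_x^\alpha$ with $G_\alpha\in J^j\mathcal R[s]$. Only holomorphic derivatives occur. An invariant function in $\mathcal R$ is an operator of level $0$.

For $\varphi\in\mathbb C[s,c][y]^{\mathfrak S_m}$ and $\operatorname{Re}s,\operatorname{Re}c$ large, put
$$Z_{\mathcal G}(\varphi)=\int F^s\,\mathcal G(\Phi\varphi)\,d\varpi_c .$$

**Lemma 8.** *There is an integer $M_0$ with the following property. Let $G_0,G_1\in\mathcal R$ be invariant, let $M\ge M_0$, and put $G=G_0^MG_1$. Then there is an operator $\mathcal G$, equal to $G_0^{M-M_0}$ times an operator of level $1$, such that for all $\varphi$,*
$$b_J(s)\,Z_G(\varphi)\big|_{c=\gamma}=Z_{\mathcal G}(\varphi)\big|_{c=\gamma}.\tag{5.1}$$

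Taking $G_0=1$ gives (5.1) for every invariant $G\in\mathcal R$.

*Proof.* Write out (2.5) as an identity of differential operators, multiply by an arbitrary polynomial in $x$, and use the Leibniz rule. We obtain finitely many $h_{\alpha\alpha'\beta}\in J^{|\beta|+1}$ such that
$$(b_J(\vartheta)\psi)(x,g(x))=\sum\partial_x^\alpha\Bigl[h_{\alpha\alpha'\beta}\cdot(\partial_x^{\alpha'}\partial_t^\beta\psi)(x,g(x))\Bigr]$$
for all polynomials $\psi(x,t)$, and hence for all holomorphic germs. Let $M_0$ bound $|\alpha'|+|\beta|$.

Treat $\bar x$ as a parameter and put $\tilde F=\sum_jt_j\overline{g_j(x)}$. Every element of $\mathcal R$ is the value at $t=g(x)$ of some $H\tilde F^{-v}$, where $H(x,\bar x,t)$ is a polynomial homogeneous of degree $v$ in $t$. Choose such lifts of $G_0,G_1$ and take $\psi=\tilde G_0^M\tilde G_1\tilde F^s$. Then $\vartheta\psi=s\psi$. Each derivative has the form
$$\partial_x^{\alpha'}\partial_t^\beta\psi=\tilde G_0^{M-M_0}\,H\,\tilde F^{s-v-|\beta|},$$
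with $H$ as above and polynomial in $s$. Therefore
$$b_J(s)\,GF^s=\sum_\alpha\partial_x^\alpha\bigl(G_0^{M-M_0}G_\alpha F^s\bigr),\qquad G_\alpha\in J\mathcal R[s].$$
For $\operatorname{Re}s$ large this holds on all of $X$. Integrate against $\Phi\varphi$, integrate by parts, and average the resulting operator over $K$. By (X2) this gives (5.1). ∎

### 5.2. The case $J=I_m^p$

Put $B(s)=\prod_{j=0}^{m-1}\prod_{u=0}^{p-1}(ps+\gamma+\theta j+u)$. The element
$$\mathsf D_m^p1=\prod_jy_j(y_j-1)\cdots(y_j-p+1)$$
has the form (3.1), so it lies in $\mathfrak A$. It acts on $W^k=S_{((pk)^m)}$ by $(-1)^{pm}B(k)$. Hence $b_J\mid B$.

Conversely, apply (5.1) with $G=\varphi=1$. By (J5), $Z_1(1)|_{c=\gamma}=c_0\prod_{j=0}^{m-1}\Gamma(ps+\gamma+\theta j)$. The right side of (5.1) is a $\mathbb C[s]$-combination of integrals
$$\int P^*_\lambda\, e_m^{p(s-v)}\exp(-e_1)\,d\varpi_\gamma,\qquad\lambda_m\ge p(v+1).$$
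By (J5), each is a polynomial multiple of $B(s)Z_1(1)|_{c=\gamma}$. Hence $B\mid b_J$.

**From now on $N<pm$.**

### 5.3. Meromorphic continuation and existence of the roots

Keep $\rho,\tau,w_0,u_i,A,A'$ from Section 4. Now put
$$w=-ps-c-\theta(m-1),\qquad\omega=w-w_0,\qquad\Lambda_i=N_i\tau+(m-i)(c-\gamma)=\Lambda_0+i\omega .$$
Since $N\ne pm$, the functions $\Lambda_0,\omega$ are affine coordinates centred at the base point $(s,c)=(-\rho,\gamma)$.

Substitute $z_j=\sigma_0\cdots\sigma_{j-1}$, with $\sigma_0>0$ and the other $\sigma_i$ in $(0,1)$. Then $\mathsf m_\lambda$ is $\prod_i\sigma_i^{\lambda_{>i}}$ times a polynomial in $\sigma_1,\dots,\sigma_{m-1}$ that is at least $1$ on the closed cube. Likewise $F$ is $\prod_{i<r}\sigma_i^{N_i}$ times such a polynomial. By Lemma 4, if $\mathcal G$ has level $j$, then
$$Z_{\mathcal G}(\varphi)=\int\Psi\prod_{i=0}^{m-1}\sigma_i^{\beta_i}\frac{d\sigma_i}{\sigma_i},\qquad
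\beta_i=\begin{cases}\Lambda_i-u_i+jN_i,&i<r,\\ d_i+(m-i)(c-\gamma),&i\ge r.\end{cases}\tag{5.2}$$
Here $\Psi$ is smooth on $[0,\infty)\times[0,1]^{m-1}$, rapidly decreasing in $\sigma_0$ with all derivatives, and entire in $(s,c)$.

Taylor expansion of $\Psi$ shows that $Z_{\mathcal G}(\varphi)/\prod_i\Gamma(\beta_i)$ is entire. The residue along $\beta_i=-k$ is the continued integral, over the other variables, of the coefficient of $\sigma_i^k$ in $\Psi$. It is well defined because no two of the $\beta_i$ have proportional linear parts.

Near the base point, the only possible poles are therefore simple poles along $\Lambda_i=0$, with $i\in A$ for level $0$ and $i\in A'$ for level $1$.

*Existence of the roots.* Let $q\in A\setminus A'$. Put
$$v=m-q,\qquad\lambda=\bigl((pv+1)^q,(N_q)^{m-q}\bigr),\qquad G_0=\mathsf m_\lambda F^{-v},\qquad G_1=e_{q+1}^{u_q},$$
where the exponents in $\lambda$ denote repetition. For $i<r$, the order of $G_0$ in $\sigma_i$ is
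$$\lambda_{>i}-N_iv=\begin{cases}q-i,&i\le q,\\ (i-q)(pm-N),&i\ge q.\end{cases}$$
So $G_0\in\mathcal R$ by Lemma 4. Apply Lemma 8 with $M$ large, and absorb these orders into the exponents in (5.2).

In $Z_G(1)$ all exponents are positive at the base point, except that of $\sigma_q$, which is $\Lambda_q$. The residue is a convergent integral of a positive function. So $Z_G(1)|_{c=\gamma}$ has a pole at $-\rho$.

In $Z_{\mathcal G}(1)$ all exponents are positive there, because $N_q-u_q>0$. By (5.1), $b_J(-\rho)=0$.

### 5.4. Residues

For a germ $Z$ with at most simple poles along the lines $\Lambda_i=0$, put
$$\operatorname{Res}_iZ=(\Lambda_iZ)|_{\Lambda_i=0}.$$
This is a meromorphic germ in $\omega$.

**Lemma 9.** *The germ $Z-\sum_i(\operatorname{Res}_iZ)/\Lambda_i$ is holomorphic. For each $k\in\mathbb N$, so is $\sum_i(i\omega)^k\operatorname{Res}_iZ$.*

*Proof.* By Weierstrass division, $Z$ is a holomorphic germ plus $H/\prod_i(\Lambda_0+i\omega)$, where $H\in\mathbb C\{\omega\}[\Lambda_0]$ has smaller degree than the denominator. The partial fraction expansion of this quotient gives the first assertion. Its expansion in powers of $1/\Lambda_0$ has coefficients in $\mathbb C\{\omega\}$, which gives the second. ∎

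For a line $L$ of type $i$, let $\varphi|_L$ be the polynomial in $w$ obtained by setting $\Lambda_i=0$ and $y=L(w)$. The lines below need not belong to $\mathcal C$.

**Lemma 10.** *Let $\mathcal G$ have level $0$ or $1$, and let $i\in A$. There are finitely many lines $L$ of type $i$ and meromorphic germs $c_L(\omega)$ such that, for all $\varphi$,*
$$\operatorname{Res}_iZ_{\mathcal G}(\varphi)=\sum_Lc_L\cdot\varphi|_L .$$

*Proof.* By linearity, assume $\varphi\in\mathbb C[w][y]^{\mathfrak S_m}$ and $\mathcal G=F^{-v}\mathcal H$, where $\mathcal H$ has coefficients in $S\bar S$. The residue is $\mathbb C[w]$-linear in $\varphi$. By linear algebra over $\mathbb C(w)$, it suffices to find finitely many lines of type $i$ such that the residue vanishes whenever $\varphi$ vanishes on them.

Write $z'=(z_1,\dots,z_i)$ and $z''=(z_{i+1},\dots,z_m)=z_{i+1}\zeta$. Let $\Phi',\ell',\varpi'$ be the objects of Section 2.1 in $i$ variables. By Lemma 3, the Taylor expansion in $z''$ has the form
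$$\mathcal H\Phi\varphi=\sum_\alpha(\Phi'\psi_\alpha)(z')\,(z'')^\alpha ,$$
with symmetric polynomials $\psi_\alpha$ that depend polynomially on $w$. Moreover,
$$F=z_{i+1}^{N_i}\,e_i(z')^p\,e_{r-i}(\zeta)^{a}e_{r-1-i}(\zeta)^{a'}\,\bigl(1+O(z_{i+1})\bigr).\tag{5.3}$$
Expand the $(s-v)$-th power of the last factor, and the polynomial $\prod_{j\le i<j'}(z_j-z_{j'})^{2\theta}$, in powers of $z_{i+1}$. Each coefficient is a symmetric Laurent polynomial in $z'$, with coefficients depending on $\zeta$ and $s$.

The residue is the continued integral over $z',\zeta$ of the coefficient of $z_{i+1}^{\Lambda_i}dz_{i+1}/z_{i+1}$ in the integrand. Hence it is a finite linear combination of integrals
$$\int P^*_\nu(z')\,\Phi'\psi_\alpha\;d\varpi'_{c'},\qquad c'\in ps+c+\mathbb Z .$$
The coefficients are continued integrals over $\zeta$, and do not depend on $\varphi$. The displayed integrals converge for $\operatorname{Re}w\ll0$. By (2.1), each is a product of Gamma functions times $\psi_\alpha(-c'-\ell'(\nu))$.

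Up to order, $-c'-\ell'(\nu)=\ell'(\kappa)$, where
$$\kappa_j=k-\nu_{i+1-j},\qquad k=-c'-\theta(i-1).$$
Since $2\theta\in\mathbb Z$, the quantity
$$k+\theta(m-i)-w=ps+c-c'+2\theta(m-i)\tag{5.4}$$
is a fixed integer.

Choose $w$ so that $k$ is a large integer. Then $\kappa$ is a partition, and $\pm\psi_\alpha(\ell'(\kappa))$ is the coefficient of $C_\kappa(z')(z'')^\alpha$ in
$$\mathcal H\Phi\varphi=\sum_\lambda(-1)^{|\lambda|}\varphi(\ell(\lambda))\,\mathcal HC_\lambda .$$
On the antiholomorphic variables, $\mathcal H$ acts only by multiplication by polynomials of bounded degree. So $\mathcal HC_\lambda$ is a combination of $C_{\tilde\lambda}$ with $\tilde\lambda\supset\lambda$ and $|\tilde\lambda|-|\lambda|$ bounded. By (J4), the coefficient involves only partitions $\lambda$ within a bounded distance of $(\kappa,0,\dots,0)$, with a bound independent of $k$.

By (5.4), the corresponding points $\ell(\lambda)$ are of the form $L(w)$, with $L$ in a finite set of lines of type $i$ that is independent of $k$. If $\varphi$ vanishes on these lines, then $\psi_\alpha(-c'-\ell'(\nu))$ is a polynomial in $w$ with infinitely many zeros, so it vanishes identically.

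For $i=0$ there are no variables $z'$, and the same argument applies with $\kappa$ empty. ∎

**Lemma 11.** *Let $q_0<q$ be elements of $A$ such that $l=(u_q-u_{q_0})/(q-q_0)$ is an integer. There are an invariant $G\in\mathcal R$ and a line $L_0$ of type $q$ with the following properties.*

1. *$Z_G(\varphi)$ has no pole along $\Lambda_i=0$ unless $q_0\le i\le q$.*
2. *For a holomorphic unit $\upsilon(\omega)$ independent of $\varphi$,*
$$\operatorname{Res}_qZ_G(\varphi)=\upsilon(\omega)\prod_{k=0}^{q-q_0-1}\Gamma(-\omega-\theta k)\cdot\varphi|_{L_0}.$$
3. *$L_0(w_0)$ has at least $q_0$ negative coordinates.*

*Proof.* Take large integers $M,v$. Put $\lambda'=((pv+M)^{q_0},(pv-l)^{q-q_0})$. Let $\lambda''$ be the partition of $N_qv+u_q$ into $m-q$ parts differing by at most one. Since $N_q<p(m-q)$, we have $\lambda'_q>\lambda''_1$. For $\lambda=(\lambda',\lambda'')$,
$$\lambda_{>i}-N_iv=\begin{cases}u_{q_0}+M(q_0-i),&i<q_0,\\ u_q-l(q-i),&q_0\le i\le q,\\ v\,\dfrac{(i-q)(pm-N)}{m-q}+O(1),&q<i<r.\end{cases}\tag{5.5}$$
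These numbers are nonnegative, and they exceed $u_i$ when $i\notin[q_0,q]$.

Write $P_{\lambda'}=\sum_\kappa c_\kappa\mathsf m_\kappa$ in $q$ variables, and put
$$G=F^{-v}\sum_\kappa c_\kappa\,\mathsf m_{(\kappa,\lambda'')}.$$
Each $(\kappa,\lambda'')$ is dominated by $\lambda$. So $G\in\mathcal R$, and its order in $\sigma_i$ is at least (5.5). This proves (1).

Split $z=(z',z'')$ after the $q$-th variable. Since $\kappa_q\ge\lambda'_q>\lambda''_1$, the part of $F^vG$ of lowest degree in $z''$ is $P_{\lambda'}(z')\mathsf m_{\lambda''}(z'')$. The order of $G$ in $\sigma_q$ is exactly $u_q$, so only lowest-order terms contribute to $\operatorname{Res}_q$.

By (5.3), the residue is a product of two integrals. The one over $\zeta$ converges near the base point and is positive there. The other is
$$\int P_{\lambda'}(z')\,(\Phi\varphi)(z',0)\,d\varpi'_{c'},\qquad c'=p(s-v)+c+2\theta(m-q).$$
By (J4), $(\Phi\varphi)(z',0)=\Phi'\psi$, where
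$$\psi(y')=\varphi\bigl(y'_1+\theta(m-q),\dots,y'_q+\theta(m-q),\ \theta(m-q-1),\dots,\theta,0\bigr).$$
By (2.1), the integral is a nonzero constant times
$$\psi(-c'-\ell'(\lambda'))\prod_{j=1}^q\Gamma\bigl(c'+\lambda'_j+\theta(q-j)\bigr).$$
By (5.4), the first factor is $\varphi|_{L_0}$ for a line $L_0$ of type $q$. At $w_0$, its coordinates coming from $j\le q_0$ are $-M+O(1)$, which proves (3).

The Gamma factors with $j\le q_0$ are units. For $j>q_0$, formula (4.1) for $l$ shows that the argument is $-\omega-\theta(j-q_0-1)$. This proves (2). ∎

## 6. The lower bound for multiple roots

Every asserted root occurs by Section 5.3. It remains to treat $n=|A\setminus A'|\ge2$ in the cases where Theorem 1 asserts a multiple root.

### 6.1. Multiplicity $n$

Suppose that $\theta\neq1/2$ and $p\rho\in\mathbb Z$, or that $\theta=1/2$ and $p\rho\in\frac12+\mathbb Z$. We have $u_i-u_{i+1}\in p\rho+\mathbb Z$, and $u_i$ is concave in $i$. So $A$ is an arithmetic progression, with step $1$ in the first case and $2$ in the second.

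Take $q_0=\min A$ and $q=\max A$. Then $l\in\mathbb Z$ by (4.1), and the Gamma product in Lemma 11 has a pole of order $|A|-1$ at $\omega=0$. For a quadratic space $(q_0,q)=(0,1)$, so both assertions also hold when its $\theta$ is a half-integer.

Write $Z_G(1)=H/\prod_{i\in A}\Lambda_i$ with $H$ holomorphic. Its residue along $\Lambda_q=0$ is a nonzero constant times $\omega^{1-|A|}H|_{\Lambda_q=0}$. Hence $H$ does not vanish at the base point.

So $Z_G(1)|_{c=\gamma}$ has a pole of order $|A|$ at $-\rho$. The right side of (5.1) has a pole of order at most $|A'|$. The multiplicity is therefore at least $|A|-|A'|=n$.

### 6.2. Multiplicity $\lfloor n/2\rfloor+1$

Suppose $\theta=1/2$ and $p\rho\in\mathbb Z$. We construct a test function that removes the pole on the right of (5.1) and leaves a pole of order $\lfloor n/2\rfloor+1$ in $Z_G$.

*Choice of an interval.* By Lemma 7(1), there is an interval $[q_0,q]\subset A$ with $2h$ elements such that $A''=A'\cap[q_0,\infty)$ is a subinterval of it with $2h'$ elements, and
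$$h-h'=\lfloor n/2\rfloor\ge1 .$$
Indeed, if $|A'|$ is even, take $A$, deleting an endpoint outside $A'$ when $|A|$ is odd. If $|A'|$ is odd, then $0\in A'$; take the interval $A\setminus A'$, deleting an endpoint when $n$ is odd.

Since $q_0+q$ is odd, (4.1) gives $l\in\mathbb Z$. Take $G,L_0$ from Lemma 11 and $\mathcal G$ from Lemma 8. Let $\chi$ be the class of $L_0(w_0)$.

*Localization at $\chi$.* Consider $L_0$ and the finitely many lines given by Lemma 10 for $G$ and $\mathcal G$. Choose a symmetric polynomial $\pi(y)$ that equals $1$ to high order at $\chi$ and vanishes to high order at the other points $L(w_0)$. Replace the germ $\xi$ of Lemma 7 by a Taylor polynomial of high order in $w,e_1(y),\dots,e_m(y)$. Here "high" means larger than the pole order of every $c_L$.

For $Z=Z_G$ or $Z_{\mathcal G}$ and any polynomial $\Theta(\Lambda_0,\omega,\xi)$, Lemma 10 gives
$$\operatorname{Res}_iZ(\pi\Theta)=\Theta\bigl(-i\omega,\omega,(-1)^i\omega\bigr)\sum_Lc_L+O(\omega),\tag{6.1}$$
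where $L$ now runs over the lines of type $i$ through $\chi$.

*The leading coefficients of the residues.* Put $\varrho_i=\operatorname{Res}_iZ_G(\pi)$. It vanishes for $i\notin[q_0,q]$, and $\varrho_q$ has a pole of order $h$ by Lemma 11. Let $d\ge h$ be the largest pole order among the $\varrho_i$, and let $\alpha_i$ be the coefficient of $\omega^{-d}$ in $\varrho_i$.

Lemma 9, applied to $Z_G(\pi)$ and $Z_G(\pi\xi)$, gives
$$\sum_i\alpha_i\,i^k=0\quad(0\le k<d),\qquad\sum_i(-1)^i\alpha_i\,i^k=0\quad(0\le k<d-1).$$
So the nonzero polynomial $\sum_i\alpha_iT^{i-q_0}$, of degree at most $2h-1$, is divisible by $(1-T)^d(1+T)^{d-1}$. This forces $d=h$ and, up to a nonzero constant,
$$\sum_i\alpha_iT^{i-q_0}=(1-T)(1-T^2)^{h-1}.\tag{6.2}$$

*The test function.* Split $A''$ into $h'$ consecutive pairs $\{j,j+1\}$, and put
$$\Theta=\prod_{\{j,j+1\}}\Bigl(\Lambda_j+\tfrac12\bigl(\omega-(-1)^j\xi\bigr)\Bigr).$$
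Then
$$\Theta\bigl(-i\omega,\omega,(-1)^i\omega\bigr)=\omega^{h'}\prod_{j\in A'',\ j\equiv i\ (2)}(j-i),$$
which vanishes for $i\in A''$.

If $i\in A'\setminus A''$, then $i<q_0$. No line of type $i$ passes through $\chi$, because fixed coordinates are nonnegative and $\chi$ has at least $q_0$ negative coordinates.

By (6.1), all residues of $Z_{\mathcal G}(\pi\Theta)$ are therefore $O(\omega)$. On $c=\gamma$ we have $\omega=-p\tau$ and $\Lambda_i=N_i\tau$. By Lemma 9, $Z_{\mathcal G}(\pi\Theta)|_{c=\gamma}$ is holomorphic at $-\rho$.

*The remaining pole.* By Lemma 9 and (6.1), the coefficient of $\tau^{-(h-h'+1)}$ in $Z_G(\pi\Theta)|_{c=\gamma}$ is a nonzero multiple of
$$\sum_{i=q_0}^{q}\frac{\alpha_i}{N_i}\prod_{j\in A'',\ j\equiv i\ (2)}(N_i-N_j).\tag{6.3}$$
By (6.2), the sum over each parity class is a finite difference of order $h-1$, and the two classes occur with opposite signs.

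Within one class, $N_i^{-1}\prod_j(N_i-N_j)$ equals $N_i^{-1}\prod_j(-N_j)$ plus a polynomial in $i$ of degree less than $h'\le h-1$. The finite difference kills that polynomial. For the other term use
$$\sum_{k=0}^{h-1}(-1)^k\binom{h-1}k\frac1{x-2pk}=\frac{(-2p)^{h-1}(h-1)!}{\prod_{k=0}^{h-1}(x-2pk)} .$$
With $B=[q_0,q]\setminus A''$, we find that (6.3) is a nonzero multiple of
$$\prod_{i\in B,\ i\text{ even}}N_i^{-1}-\prod_{i\in B,\ i\text{ odd}}N_i^{-1}.$$
The set $B$ has $2(h-h')>0$ elements, and they alternate in parity when listed in order. The $N_i$ are positive and strictly decreasing, so the two products differ.

Hence $Z_G(\pi\Theta)|_{c=\gamma}$ has a pole of order $h-h'+1$ at $-\rho$. By (5.1), the multiplicity of $-\rho$ is at least $\lfloor n/2\rfloor+1$. Together with Section 4, this completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

If $J=I_m^p$, the product $\prod_{i<r}(s+d_i/N_i)$ consists of the factors with $u=0$ in Theorem 1.

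Suppose $N<pm$. For fixed $\rho$, the equation $d_i/N_i=\rho$ says $u_i=0$. This is quadratic in $i$, so it has at most two solutions, and each contributes to $n(\rho)$. If there are two, then $p\rho\in\mathbb Z+\theta\mathbb Z$ by (4.1), and Theorem 1 gives multiplicity at least $2$. This proves the divisibility.

For the three kinds of matrices, blow up the strict transforms of $V(I_1),\dots,V(I_r)$ in turn. This gives a log resolution with divisors $E_0,\dots,E_{r-1}$ of log discrepancies $d_i$, on which $I_k$ has divisor $\sum_{i<k}(k-i)E_i$ for $k\le r$. See [Do, §3] for symmetric matrices and the last two sections of [Do] for the other two kinds.

The numerical data of $J$ are therefore $(N_i,d_i)$. By the resolution formulas, $\prod_{i<r}(1-\mathbb L^{-d_i}T^{N_i})$ is a common denominator for the motivic zeta function, and $\prod_{i<r}(N_is+d_i)$ is one for the topological zeta function. The remaining assertions follow from the divisibility. ∎
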